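\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Littlewood-Offord for Markov chains]{The Littlewood-Offord problem for Markov chains in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest probability that a signed sum of $n$ vectors of length at least one lies in a ball of radius $\Delta$, when the signs are read off a Markov chain with maximal correlation at most $\lambda$. Put $N=\frac{1-\lambda}{1+\lambda}n$. The answer is $\min(1,(\Delta+1)/\sqrt N)$ up to absolute constants. For fixed $\Delta$ it is $(1+o(1))(\lfloor\Delta\rfloor+1)\sqrt{2/(\pi N)}$ as $N\to\infty$, uniformly in $\lambda$ and in the dimension. This removes the dimension from a bound of Rao and extends the theorem of Frankl and F\"uredi to Markov chains. We also find the sharp constant for distinct integer coefficients.
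\end{abstract}

\maketitle

\section{Introduction}

Let $Y_1,\dots,Y_n$ be a Markov chain on arbitrary state spaces. It need not be homogeneous, stationary or reversible. Let $0\le\lambda<1$, and suppose that
\begin{equation}\label{corr}
|\Cov(f(Y_j),g(Y_{j+1}))|\le\lambda\sqrt{\Var f(Y_j)\,\Var g(Y_{j+1})}
\end{equation}
for all $j<n$ and all real square-integrable $f,g$. For a stationary reversible chain on a finite set, the best $\lambda$ in \eqref{corr} is the largest modulus of a non-trivial eigenvalue. We call $\xi_1,\dots,\xi_n$ a sequence of \emph{$\lambda$-Markov signs} if $\xi_j=f_j(Y_j)$ for such a chain, where each $\xi_j$ is uniformly distributed on $\{-1,1\}$. Independent signs correspond to $\lambda=0$.

Given vectors $v_1,\dots,v_n\in\R^d$, write
$$X:=\xi_1v_1+\dots+\xi_nv_n .$$
The \emph{Littlewood-Offord problem for Markov chains} asks for the size of
$$p_d(n,\Delta,\lambda):=\sup\P(X\in B).$$
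The supremum runs over all $\lambda$-Markov signs, all vectors of Euclidean length at least one, and all closed balls $B$ of radius $\Delta\ge0$. Throughout the paper,
$$s:=\lfloor\Delta\rfloor+1,\qquad \kappa:=\frac{1-\lambda}{1+\lambda},\qquad N:=\kappa n .$$
We write $A\ll A'$ or $A=O(A')$ if $|A|\le CA'$, and $A\asymp A'$ if $A\ll A'\ll A$. The constant $C$ is absolute unless we say otherwise.

The case $\lambda=0$ goes back to Littlewood and Offord \cite{LO}. It was solved by Erd\H os \cite{Erd} for $d=1$, and by Kleitman \cite{Kle} for $\Delta<1$ in every dimension. Frankl and F\"uredi \cite{FF} found the asymptotic answer in general; see \cite{TV} for a shorter proof and a refinement.

\begin{theorem}[Frankl-F\"uredi]\label{FF}
For fixed $d$ and $\Delta$, as $n\to\infty$,
$$p_d(n,\Delta,0)=(1+o(1))\,s\sqrt{\frac2{\pi n}} .$$
\end{theorem}

The problem for $\lambda>0$ was introduced by Rao \cite{Rao}, with random walks on expanders as the main example. The chain-decomposition proofs of Erd\H os and Kleitman have no obvious counterpart here. Nor can one recover independence by conditioning, since on a sparse graph a step of the walk is often determined by the two adjacent steps. Using Fourier analysis, Rao proved the following.

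\begin{theorem}[Rao]\label{Rao}
Suppose that the chain is finite, stationary and reversible. If $v_1,\dots,v_n\in\R^d$ have length at least one and $B$ is a ball of radius $\Delta\ge1$, then
$$\P(X\in B)\ll\frac{\Delta\sqrt d}{(1-\lambda)\sqrt n}.$$
If the $v_j$ are distinct integers, then $\sup_x\P(X=x)\ll(1-\lambda)^{-3}n^{-3/2}$.
\end{theorem}

Comparison with the independent case leaves three questions open. Is a dependence on $d$ necessary? What is the true dependence on $\lambda$? Is there an asymptotic formula as in Theorem \ref{FF}? Our main result answers all three.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] For all $d,n,\Delta,\lambda$,
$$p_d(n,\Delta,\lambda)\asymp\min\Big(1,\frac{\Delta+1}{\sqrt N}\Big).$$
\item[(ii)] For fixed $\Delta$, as $N\to\infty$,
$$p_d(n,\Delta,\lambda)=(1+o(1))\,s\sqrt{\frac{2}{\pi N}},$$
uniformly in $d$ and $\lambda$.
\end{enumerate}
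\end{theorem}

Thus, in the worst case, $n$ Markov signs are worth $\frac{1-\lambda}{1+\lambda}n$ independent ones. The lower bounds come from a stationary reversible chain on two states, so the theorem is also sharp in the setting of Theorem \ref{Rao}. Since the estimates are uniform in $d$, they hold in any Hilbert space. We do not determine the exact value of $p_d(n,\Delta,\lambda)$ for finite $n$.

The second part of Theorem \ref{Rao} extends a result of S\'ark\"ozy and Szemer\'edi \cite{SS}. For independent signs the extremal coefficients were found by Stanley \cite{Sta}. Here too we obtain the right constant.

\begin{theorem}\label{distinct}
Fix $\lambda$. The supremum of $\P(X=x)$ over all $\lambda$-Markov signs, all distinct integers $v_1,\dots,v_n$ and all $x$ is
$$(1+o(1))\sqrt{\frac{24}{\pi\kappa}}\;n^{-3/2}.$$
\end{theorem}

The passage from one dimension to many rests on the next estimate, which is of the type introduced by Hal\'asz \cite{Hal}. Call an ordered tuple $(w_1,\dots,w_r)$ of vectors \emph{$\delta$-independent} if
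$$\dist(w_i,\Span\{w_1,\dots,w_{i-1}\})\ge\delta\qquad(1\le i\le r).$$

\begin{theorem}\label{general}
Let $\xi_j$ be $\lambda$-Markov signs and let $\delta>0$. Suppose that among $v_1,\dots,v_n\in\R^d$ there are $k\ge1$ $\delta$-independent $r$-tuples with disjoint index sets. Then every ball $B$ of radius $\Delta$ satisfies
$$\P(X\in B)\le2\left(\frac{2(1+\Delta/\delta)}{\sqrt{\kappa k}}\right)^{r}.$$
\end{theorem}

For independent signs and $r=d$, a bound of this kind, with a constant depending on $d$, was proved by Tao and Vu \cite{TV}. They used it to reduce Theorem \ref{FF} to one dimension, and we make the same reduction. Two further ingredients are needed for Markov chains. The first is a bound for characteristic functions with the sharp constant $\kappa$ (Lemma \ref{char}). The second is a replacement for the theorem of Erd\H os, which we obtain by showing that the law of $X$ is almost periodic (Proposition \ref{line}).

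In the next section we deduce Theorem \ref{main} from Theorem \ref{general} and Proposition \ref{line}. These two results are proved in Sections \ref{sec-general} and \ref{sec-line}, and Theorem \ref{distinct} is proved in Section \ref{sec-distinct}. The last section contains the proof of Lemma \ref{char}.

\section{Proof of Theorem \ref{main}}\label{sec-main}

We use the following one-dimensional statement. It allows some coefficients to be arbitrary, so we never have to condition on the corresponding signs.

\begin{proposition}\label{line}
Fix $0<\eta\le1$. Let $\xi_j$ be $\lambda$-Markov signs, and let $a_1,\dots,a_n$ be real numbers, at least $m$ of which satisfy $|a_j|\ge1$. Put $M:=\kappa m$. Then every closed interval $I$ of length at most $2-\eta$ satisfies
$$\P(\xi_1a_1+\dots+\xi_na_n\in I)\le(1+o(1))\sqrt{\frac2{\pi M}}$$
as $M\to\infty$. The $o(1)$ term depends only on $M$ and $\eta$.
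\end{proposition}

Theorem \ref{general} with $r=1$, $k=n$ and $\delta=1$ gives
$$p_d(n,\Delta,\lambda)\le\frac{4(\Delta+1)}{\sqrt N}.$$
This proves the upper bound in (i).

For the upper bound in (ii), fix $0<\eps<1/4$ so small that
$$\frac{\Delta}{\sqrt{1-\eps^2}}\le\frac{\Delta+s}2 .$$
This is possible because $\Delta<s$. Choose a maximal family of disjoint ordered pairs of indices $(i,j)$ with $\dist(v_j,\Span\{v_i\})\ge\eps$. For each such pair, $(v_i,v_j)$ is $\eps$-independent. Let $k:=\lceil\eps n\rceil$.

If the family has at least $k$ pairs, then Theorem \ref{general} with $r=2$ gives
$$\P(X\in B)\le\frac{8(1+\Delta/\eps)^2}{\eps N}=o(N^{-1/2}).$$

Otherwise at least $n-2(k-1)\ge(1-2\eps)n$ indices belong to no pair. Pick one of them, say $i$, and put $e:=v_i/|v_i|$. By maximality, every unpaired $v_j$ lies within distance $\eps$ of the line spanned by $e$. Hence the numbers
$$a_j:=\frac{v_j\cdot e}{\sqrt{1-\eps^2}}\qquad(1\le j\le n)$$
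satisfy $|a_j|\ge1$ whenever $j$ is unpaired. The event $X\in B$ forces $\sum_j\xi_ja_j$ to lie in a fixed interval of length $\Delta+s$. This interval is a union of $s$ closed intervals of length $2-\eta$, where $\eta:=(s-\Delta)/s$. By Proposition \ref{line},
$$\P(X\in B)\le(1+o(1))\,s\sqrt{\frac{2}{\pi(1-2\eps)N}} .$$
Neither case involves $d$. Letting $N\to\infty$ and then $\eps\to0$ proves the upper bound in (ii).

We turn to the lower bounds, for which it suffices to take $d=1$. Let $\xi_1$ be uniform on $\{-1,1\}$. At each later step let the sign change with probability $(1+\lambda)/2$, independently of the past. This is a stationary reversible chain with eigenvalues $1$ and $-\lambda$, so it satisfies \eqref{corr}. The variables
\begin{equation}\label{zeta}
\zeta_j:=\xi_j+\lambda\xi_{j-1}\qquad(2\le j\le n)
\end{equation}
are martingale differences bounded by $2$. Their conditional variance is the constant $1-\lambda^2=(1+\lambda)^2\kappa$. Taking all $v_j=1$, we have
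\begin{equation}\label{mart}
(1+\lambda)X=\sum_{j=2}^n\zeta_j+\xi_1+\lambda\xi_n .
\end{equation}

In particular $(\E X^2)^{1/2}\le\sqrt N+1$, so $|X|\le2(\sqrt N+1)$ with probability at least $3/4$. The integers in this range can be covered by $O(1+\sqrt N/(\Delta+1))$ closed intervals of radius $\Delta$. The lower bound in (i) follows.

Now consider any sequence of parameters with $N\to\infty$. By \eqref{mart} and the martingale central limit theorem \cite[Corollary 3.1]{HH}, $X/\sqrt N$ converges in law to a standard Gaussian. Also, all values of $X$ have the same parity. We use the following observation.

\medskip
\noindent$(*)$ \emph{Suppose that $Z$ takes values in one residue class modulo $2$, that $\tau\to\infty$, and that $Z/\tau$ converges in law to a standard Gaussian. Then, for fixed $s$, some $s$ consecutive points of that class carry probability at least $(1-o(1))s\sqrt{2/\pi}\,/\tau$.}
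\medskip

Indeed, for fixed $\eps>0$ the interval $[-\eps\tau,\eps\tau]$ has probability $(1+O(\eps^2)+o(1))\eps\sqrt{2/\pi}$. Its points in the given class are covered by $(1+o(1))\eps\tau/s$ blocks of $s$ consecutive points. Take the most likely block and let $\eps\to0$.

A block has diameter $2(s-1)\le2\Delta$, so it lies in a closed interval of radius $\Delta$. Applying $(*)$ with $\tau=\sqrt N$ completes the proof of (ii).

\section{Proof of Theorem \ref{general}}\label{sec-general}

The Markov property enters only through the following lemma, which we prove in Section \ref{sec-char}.

\begin{lemma}\label{char}
Let $Y_1,\dots,Y_n$ be a Markov chain satisfying \eqref{corr}, and let $g_1,\dots,g_n$ be measurable complex-valued functions of modulus one. Then
$$\Big|\E\prod_{j=1}^ng_j(Y_j)\Big|\le\exp\Big(-\kappa\sum_{j=1}^n\big(1-|\E g_j(Y_j)|\big)\Big).$$
\end{lemma}

Define the even, $\pi$-periodic function
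$$\omega(\theta):=1-|\cos\theta|,\qquad\text{so that}\qquad\omega(\theta)\ge\tfrac12\sin^2\theta .$$
Since $\E e^{i\theta\xi_j}=\cos\theta$, Lemma \ref{char} gives
\begin{equation}\label{cf}
|\E e^{it\cdot X}|\le\exp\Big(-\kappa\sum_{j=1}^n\omega(t\cdot v_j)\Big)\qquad(t\in\R^d).
\end{equation}
Every term in the sum is non-negative, so any of them may be discarded.

For $A>0$ put
$$c(A):=\int_{-\pi/2}^{\pi/2}e^{-A(1-\cos y)}\,dy .$$
The inequality $1-\cos y\ge4y^2/\pi^2$ on this interval, together with dominated convergence, shows that
\begin{equation}\label{cA}
c(A)\le\frac3{\sqrt A},\qquad c(A)=(1+o(1))\sqrt{\frac{2\pi}A}\quad(A\to\infty).
\end{equation}

\begin{lemma}\label{period}
Let $H:\R\to[0,\infty)$ be bounded, integrable, even, and non-increasing on $[0,\infty)$. Then for all $A,\beta>0$ and $u\in\R$,
$$\int_\R H(x)e^{-A\omega(\beta x+u)}\,dx\le c(A)\Big(\frac{H(0)}\beta+\frac1\pi\int_\R H\Big).$$
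\end{lemma}

\begin{proof}
By periodicity, the left side equals
$$\frac1\beta\int_{-\pi/2}^{\pi/2}e^{-A\omega(y)}\sum_{l\in\mathbf Z}H\Big(\frac{y-u+\pi l}\beta\Big)\,dy .$$
Each set $\{H>z\}$ is an interval. An interval of length $L$ contains at most $1+\beta L/\pi$ terms of a progression with difference $\pi/\beta$. Integrating over $0<z<H(0)$, we bound the inner sum by $H(0)+\frac\beta\pi\int H$.
\end{proof}

We now prove the theorem. By monotonicity we may assume that $\Delta>0$. Let $x_0$ be the center of $B$, and let $G$ be a standard Gaussian vector in $\R^d$. As is usual for concentration functions in Hilbert space (see \cite{Sie}), we majorize the ball by a Gaussian:
$$1_B(x)\le e^{1/2}e^{-|x-x_0|^2/(2\Delta^2)}=e^{1/2}\,\E_G\,e^{iG\cdot(x-x_0)/\Delta}.$$
Together with \eqref{cf}, this gives
$$\P(X\in B)\le2\,\E_G\exp\Big(-\kappa\sum_{j=1}^n\omega(G\cdot v_j/\Delta)\Big).$$

Keep only the indices in the $k$ given tuples. The integrand is then a product of $k$ factors, one for each tuple. As in \cite{TV}, H\"older's inequality shows that one of the tuples, say $(w_1,\dots,w_r)$, satisfies
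$$\P(X\in B)\le2\,\E_G\prod_{i=1}^r\exp\big(-\kappa k\,\omega(G\cdot w_i/\Delta)\big).$$

By Gram-Schmidt orthogonalization there are independent standard Gaussians $G_1,\dots,G_r$ such that $G\cdot w_i=\tau_iG_i+u_i$. Here $\tau_i\ge\delta$, and $u_i$ depends only on $G_1,\dots,G_{i-1}$. Integrate out $G_r,G_{r-1},\dots,G_1$ in this order. At each step apply Lemma \ref{period}, with $H$ the standard Gaussian density and $\beta=\tau_i/\Delta$. By \eqref{cA}, each step contributes a factor of at most
$$\frac3{\sqrt{\kappa k}}\Big(\frac\Delta{\delta\sqrt{2\pi}}+\frac1\pi\Big)\le\frac{2(1+\Delta/\delta)}{\sqrt{\kappa k}} .$$
This proves Theorem \ref{general}.

\begin{remark}
Suppose that every hyperplane through the origin is at distance at least $1$ from at least $k\ge d$ of the $v_j$. A greedy choice then produces $\lfloor k/d\rfloor$ disjoint $1$-independent $d$-tuples. So every unit ball has probability $O((\kappa k)^{-d/2})$, with a constant depending only on $d$. This extends \cite[Theorem 1.4]{TV} to Markov signs.
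\end{remark}

\section{Proof of Proposition \ref{line}}\label{sec-line}

A direct application of H\"older's inequality would lose a constant factor. We avoid this loss in two steps. First we find a coefficient $a$, among the smallest ones, such that translating $I$ by a moderate multiple of $2a$ hardly changes its probability. These translates are disjoint. It then suffices to bound the probability of one long interval, and there H\"older's inequality is asymptotically sharp.

Fix $0<\eps<1/4$. In this section implied constants may depend on $\eps$ and $\eta$, and $M$ is large. Let $x_0$ be the center of $I$, and put $Z:=\sum_j\xi_ja_j-x_0$. Let $J$ be a set of $m$ indices with $|a_j|\ge1$, and put
$$W(t):=\kappa\sum_{j\in J}\omega(a_jt).$$
By \eqref{cf}, $|\E e^{itZ}|\le e^{-W(t)}$.

Choose smooth even functions $f,h:\R\to[0,1]$ as follows. The function $f$ equals $1$ on $[-1+\eta/2,1-\eta/2]$ and is supported in $(-1,1)$. The function $h$ equals $1$ on $[-1,1]$ and is supported in $[-1-\eps,1+\eps]$. With $\hat f(t):=\int f(x)e^{-itx}dx$, there is a constant $C=C(\eps,\eta)$ such that
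$$|\hat f(t)|\le F(t):=\frac C{1+t^2},\qquad|\hat h(t)|\le H(t):=\min\Big(2+2\eps,\frac C{t^2}\Big).$$
The probability that we have to bound is at most $\E f(Z)$.

We begin with the choice of $a$. By H\"older's inequality, Lemma \ref{period} and \eqref{cA},
$$\int_\R Fe^{-W/2}\le\max_{j\in J}\int_\R F(t)e^{-M\omega(a_jt)/2}\,dt\ll M^{-1/2}.$$
Let $J_0\subset J$ consist of $\lceil\eps m\rceil$ indices with the smallest values of $|a_j|$, and let $J_1:=J\setminus J_0$. Since $We^{-W}\le e^{-W/2}$, we have
$$\kappa\sum_{j\in J_0}\int_\R F(t)\,\omega(a_jt)\,e^{-W(t)}\,dt\le\int_\R FWe^{-W}\ll M^{-1/2}.$$
As $\kappa|J_0|\ge\eps M$, there is $j_0\in J_0$ for which $a:=|a_{j_0}|$ satisfies
\begin{equation}\label{almost}
\int_\R F(t)\,\omega(at)\,e^{-W(t)}\,dt\ll M^{-3/2}.
\end{equation}
Note that $1\le a\le|a_j|$ for every $j\in J_1$.

Next, let $T:=\lfloor M^{1/4}\rfloor$ and
$$f_T(x):=\frac1{2T+1}\sum_{l=-T}^Tf(x-2al).$$
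Then $\hat f_T(t)$ is $\hat f(t)$ times the average of $\cos(2alt)$ over $|l|\le T$. For these $l$,
$$0\le1-\cos(2alt)=2\sin^2(alt)\le2T^2\sin^2(at)\le4T^2\omega(at).$$
Fourier inversion and \eqref{almost} now give
\begin{equation}\label{shift}
|\E f(Z)-\E f_T(Z)|\ll T^2M^{-3/2}\le M^{-1}.
\end{equation}

It remains to bound $\E f_T(Z)$. Put $L:=a(2T+1)$. Since $a\ge1$, the functions $f(x-2al)$ with $|l|\le T$ have disjoint supports, all contained in $[-L,L]$. Hence
$$f_T(x)\le\frac{h(x/L)}{2T+1}.$$
Let $M_1:=\kappa|J_1|\ge(1-\eps)M-1$. By Fourier inversion, \eqref{cf} and H\"older's inequality,
\begin{align*}
\E h(Z/L)&\le\frac1{2\pi}\int_\R H(u)\exp\Big(-\kappa\sum_{j\in J_1}\omega(a_ju/L)\Big)\,du\\
&\le\frac1{2\pi}\max_{j\in J_1}\int_\R H(u)e^{-M_1\omega(a_ju/L)}\,du .
\end{align*}
For $j\in J_1$ we have $|a_j|/L\ge1/(2T+1)$. Lemma \ref{period} therefore bounds the last integral by
$$c(M_1)\big((2+2\eps)(2T+1)+O(1)\big).$$
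Dividing by $2T+1$ and using \eqref{cA}, we obtain
$$\E f_T(Z)\le\big(1+\eps+O(1/T)\big)\frac{c(M_1)}\pi\le\Big(\frac{1+\eps}{\sqrt{1-\eps}}+o(1)\Big)\sqrt{\frac2{\pi M}} .$$
By \eqref{shift}, the same bound holds for $\E f(Z)$. Since $\eps$ was arbitrary, Proposition \ref{line} follows.

\section{Proof of Theorem \ref{distinct}}\label{sec-distinct}

We need a classical rearrangement inequality (see \cite[Theorem 374]{HLP} or \cite{Lev}). If $A_1,\dots,A_r$ are sets of $2m+1$ integers each, then the number of solutions of
$$y_1+\dots+y_r=0,\qquad y_i\in A_i,$$
is at most the number of solutions when every $A_i$ is $\{-m,\dots,m\}$.

Let $m:=\lfloor(n-1)/2\rfloor$, and let $A$ consist of $2m+1$ of the coefficients. We have $\omega(\theta)\ge(1-\cos2\theta)/4$. By Fourier inversion, \eqref{cf} and the substitution $2t\mapsto t$,
$$\P(X=x)\le\frac1{2\pi}\int_{-\pi}^\pi\exp\Big(-\frac\kappa4\sum_{a\in A}(1-\cos at)\Big)\,dt .$$
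Take out the factor $e^{-\kappa(2m+1)/4}$, and expand the remaining exponential as a power series in $\sum_a\cos at$. The coefficients are positive. Moreover
$$\frac1{2\pi}\int_{-\pi}^\pi\Big(\sum_{a\in A}\cos at\Big)^rdt$$
is the average, over all choices $A_i\in\{A,-A\}$, of the number of solutions considered above. So the bound can only increase if we replace $A$ by $\{-m,\dots,m\}$. That is,
$$\P(X=x)\le\frac1{2\pi}\int_{-\pi}^\pi e^{-\kappa D(t)/4}\,dt,\qquad D(t):=\sum_{j=-m}^m(1-\cos jt).$$

On $[-\pi,\pi]$ the function $D$ obeys the standard estimate $D(t)\gg\min(m^3t^2,m)$. For fixed $u$ we have $D(un^{-3/2})\to u^2/24$. The range $|t|>1/m$ contributes an exponentially small amount. Dominated convergence on the remaining range gives
$$\P(X=x)\le\frac{1+o(1)}{2\pi n^{3/2}}\int_\R e^{-\kappa u^2/96}\,du=(1+o(1))\sqrt{\frac{24}{\pi\kappa}}\;n^{-3/2}.$$

For the lower bound, take the two-state chain of Section \ref{sec-main} and $v_j:=j-\lfloor n/2\rfloor$. Since $v_{j+1}-v_j=1$, \eqref{zeta} gives
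$$(1+\lambda)X=\sum_{j=2}^nv_j\zeta_j+O(n).$$
By the martingale central limit theorem, $X/\tau$ converges in law to a standard Gaussian, where $\tau^2:=\kappa n^3/12$. All values of $X$ have the same parity. So $(*)$, with $s=1$, produces an atom of mass at least
$$(1-o(1))\frac{\sqrt{2/\pi}}{\tau}=(1-o(1))\sqrt{\frac{24}{\pi\kappa}}\;n^{-3/2}.$$
This matches the upper bound.

\section{Proof of Lemma \ref{char}}\label{sec-char}

We factor the transition operators as is done for Hoeffding-type inequalities by Le\'on and Perron \cite{LP} and by Fan, Jiang and Sun \cite{FJS}. For multipliers of modulus one, the norms of the resulting factors can be computed exactly. This leads to a slightly stronger statement than Lemma \ref{char}.

For $0\le c\le1$, let
$$\sigma(c):=\frac{(1-\lambda)c+\sqrt{(1-\lambda)^2c^2+4\lambda}}2$$
be the larger root of $z^2-(1-\lambda)cz-\lambda=0$.

\begin{lemma}\label{char2}
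Under the hypotheses of Lemma \ref{char},
$$\Big|\E\prod_{j=1}^ng_j(Y_j)\Big|\le\prod_{j=1}^n\sigma\big(|\E g_j(Y_j)|\big).$$
\end{lemma}

Lemma \ref{char} follows from this. Indeed $\sigma(1)=1$, and for $0<c\le1$,
$$\frac d{dc}\log\sigma(c)=\frac{1-\lambda}{\sqrt{(1-\lambda)^2c^2+4\lambda}}\ge\frac{1-\lambda}{1+\lambda}=\kappa .$$
Hence $\sigma(c)\le e^{-\kappa(1-c)}$, and by continuity this also holds at $c=0$.

\begin{proof}[Proof of Lemma \ref{char2}]
Let $\mathcal H_j$ be the complex $L^2$ space of the law of $Y_j$. Let $\Pi_j$ be the orthogonal projection onto the constants, and let $U_j$ be the unitary operator of multiplication by $g_j$. Define $P_j:\mathcal H_{j+1}\to\mathcal H_j$ by
$$(P_j\phi)(Y_j)=\E(\phi(Y_{j+1})\mid Y_j).$$
By the Markov property,
$$\E\prod_{j=1}^ng_j(Y_j)=\langle U_1P_1U_2P_2\cdots P_{n-1}U_n1,\,1\rangle .$$

The operator $P_j$ fixes constants and preserves the property of having mean zero. By \eqref{corr}, its norm on functions of mean zero is at most $\lambda$. Put
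$$D_j:=\Pi_j+\sqrt\lambda\,(I-\Pi_j).$$
Then $P_j=D_jC_jD_{j+1}$ for a contraction $C_j$. If $\lambda>0$, take $C_j$ to be $P_j$ on constants and $P_j/\lambda$ on functions of mean zero. If $\lambda=0$, take $C_j=P_j$. Each $D_j$ is self-adjoint and fixes $1$, so
$$\E\prod_{j=1}^ng_j(Y_j)=\big\langle(D_1U_1D_1)\,C_1\,(D_2U_2D_2)\cdots C_{n-1}\,(D_nU_nD_n)1,\,1\big\rangle .$$

Dropping the index $j$, it now suffices to show that $\|DUD\|\le\sigma(c)$, where $c:=|\E g(Y)|$. This is clear if $c=1$, so assume that $c<1$. Let $\Pi'$ be the orthogonal projection onto the unit vector $\bar g=U^*1$. Then
$$(DUD)^*(DUD)=DQD,\qquad Q:=U^*D^2U=\lambda I+(1-\lambda)\Pi' .$$
The plane spanned by $1$ and $\bar g$ is invariant under both $D$ and $Q$. On its orthogonal complement, $DQD=\lambda^2I$. On the plane itself, $\operatorname{tr}(\Pi\Pi')=c^2$, so
\begin{align*}
\det(DQD)&=\det(D^2)\det Q=\lambda^2,\\
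\operatorname{tr}(DQD)&=\operatorname{tr}\big((\lambda I+(1-\lambda)\Pi)(\lambda I+(1-\lambda)\Pi')\big)=2\lambda+(1-\lambda)^2c^2 .
\end{align*}
These are the product and the sum of the squares of the two roots of $z^2-(1-\lambda)cz-\lambda$. The larger eigenvalue on the plane is therefore $\sigma(c)^2$. Since $\sigma(c)^2\ge\lambda\ge\lambda^2$, we conclude that $\|DUD\|=\sigma(c)$.
\end{proof}

\begin{remark}
Lemma \ref{char} can be viewed as a Fourier counterpart of Peligrad's inequality \cite{Pel}
$$\Var\sum_jf_j(Y_j)\ge\kappa\sum_j\Var f_j(Y_j).$$
Product bounds for characteristic functions, with other constants and under a stronger $\psi$-mixing hypothesis, appear in \cite{MPP}. The lower bound in Theorem \ref{main}(ii) shows that $\kappa$ cannot be replaced by any larger number in Lemma \ref{char}.
\end{remark}

\end{document}
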